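\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}

\title{Persistence, regularity and smooth dependence of time-periodic solutions to quasilinear symmetric hyperbolic systems in any space dimension}
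\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The first part of the paper concerns linear symmetric first-order systems with strictly dissipative boundary conditions, in any dimension and with characteristics of arbitrary, possibly varying, multiplicity. We formulate a nonresonance condition in terms of averages along rays. It yields a Fredholm alternative and estimates which survive small changes of the leading coefficients.

The second part concerns time-periodic solutions of quasilinear systems
$$
a^0(t,x,\la,u)\p_tu+\sum_{j=1}^d a^j(t,x,\la,u)\p_{x_j}u+b(t,x,\la,u)=0 .
$$
We prove that a nondegenerate, nonresonant solution of any amplitude continues to a locally unique branch. Its regularity in $(t,x)$ and in $\la$ is determined by the orders at which the nonresonance condition holds. Degenerate solutions admit a finite-dimensional reduction. For symmetric systems this answers the question of Kmit and Recke about higher space dimensions and quasilinear equations.

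The third part shows that, for strictly hyperbolic systems on a torus, our hypotheses are necessary and sufficient for the uniform solvability of all nearby linear problems.
\end{abstract}

\section{Introduction}

We study quasilinear first-order systems
\begin{equation}\label{1.1}
a^0(t,x,\la,u)\p_tu+\sum_{j=1}^d a^j(t,x,\la,u)\p_{x_j}u+b(t,x,\la,u)=0,\qquad x\in\Omega,
\end{equation}
subject to
\begin{equation}\label{1.2}
u(t+2\pi,x)=u(t,x),\qquad x\in\Omega,
\end{equation}
\begin{equation}\label{1.3}
M(t,x,\la)u=g(t,x,\la),\qquad x\in\p\Omega .
\end{equation}
The real $n\times n$ matrices $a^j$ are symmetric, $\la\in\R^\ell$ is a parameter, and all data are smooth and $2\pi$-periodic in $t$. The set $\Omega$ is a smooth domain in a flat torus of dimension $d\ge1$. This includes bounded domains of $\R^d$, channels, and the whole torus, for which \eqref{1.3} is void. Let $u_0$ be a solution for $\la=0$, of any size. We ask whether it continues to $\la\approx0$, how regular it is, and how the continuation depends on $\la$.

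Kmit and Recke \cite{KR} answered these questions for $d=1$ and semilinear strictly hyperbolic systems with time-independent speeds. They integrate along characteristics. Their nonresonance condition prevents a wave from returning with unchanged amplitude after a round trip through the interval. In \cite[Remarks 1.1 and 1.2]{KR} they leave open whether such a theory exists in higher space dimensions or for quasilinear equations, and what form it would take. They also point out the difficulty caused by time-dependent leading coefficients.

We treat these three issues together. There are two obstacles. First, waves now travel along rays in phase space. These can graze the boundary, split on reflection, and pass through points where the multiplicity of the characteristics changes, so in general there is no ray flow. Second, the linearized operator does not depend continuously on $u$ or $\la$ in the norms in which it is invertible. Invertibility at $u_0$ alone is therefore not enough.

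Our replacement for the round-trip condition is called $(N_\si)$. A wave packet loses $H^\si$-energy through the lower-order terms and through reflections, and it gains $H^\si$-energy when its frequency grows. Condition $(N_\si)$ asks for a net loss on average along every ray, where rays are solutions of a differential inclusion. If there is no boundary, a net gain is allowed instead on any component of the characteristic set. We prove the following.
\begin{itemize}
\item Let $u_0\in H^r$, $r>(d+3)/2$, be nondegenerate, and let $(N_\si)$ hold with net loss for $r-1\le\si\le s$. Then $u_0\in H^s$, and $u_0$ lies on a locally unique branch of $H^s$-solutions. The branch is of class $C^{k,1}$ in $\la$ with values in $H^{s-k-1}$ (Theorem~\ref{main}). No assumption is made on multiplicities or on the contact of rays with the boundary.
\item Without nondegeneracy, the linearization is Fredholm of index zero, and the problem reduces to finitely many equations (Theorem~\ref{lin} and Corollary~\ref{LS}).
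\item For strictly hyperbolic systems on a torus, the ray conditions together with nondegeneracy are \emph{equivalent} to uniform solvability of all nearby linear problems (Theorem~\ref{nec}).
\end{itemize}

\begin{rem}
We assume the boundary to be noncharacteristic, which corresponds to the assumption of nonzero speeds in \cite{KR}, and the boundary condition to be strictly dissipative. Characteristic or conservative boundaries are not covered. In particular, we do not extend the result of \cite{KR} on second-order equations. Necessity is proved only in the setting of Theorem~\ref{nec}.
\end{rem}

Section~\ref{S2} contains the linear theory, which rests on microlocal multipliers and defect measures. Section~\ref{S3} treats \eqref{1.1}--\eqref{1.3} by a fixed point argument and gives examples. Section~\ref{S4} proves necessity. The appendix constructs a smooth escape function from averages along the trajectories of a differential inclusion.

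\section{Linear symmetric systems}\label{S2}

\subsection{Setting and main result}

Let $D=d+1$, and let $X$ be an open subset of a flat torus $\T^D$ with smooth, possibly empty, boundary. Points are denoted by $y$ and covectors by $\xi$. For \eqref{1.1}--\eqref{1.3} we take $X=\T\times\Omega$, $y=(t,x)$ and $\xi=(\tau,\xi')$. The norms of $H^\si(X)$ and $H^\si(\p X)$ are $\|\cdot\|_\si$ and $|\cdot|_\si$. The scalar products of $\C^n$ and $L^2(X)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. Consider
\begin{equation}\label{LP}
Lv:=Pv+Bv=f\ \text{ in }X,\qquad Mv=g\ \text{ on }\p X,\qquad P:=\sum_{j=0}^dA^j\p_j ,
\end{equation}
with real matrices $A^j=(A^j)^T\in C^1(\overline X)$, $B\in C^0(\overline X)$ and $M\in C^\infty(\p X)$. For scalar functions $c(y,\xi)$ put
$$
p=\sum_jA^j\xi_j,\qquad S=B+B^T-\sum_j\p_jA^j,\qquad
H_pc=\sum_j\big(A^j\,\p_{y_j}c-\p_{y_j}p\;\p_{\xi_j}c\big).
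$$
Let $\nu$ be the outer unit normal and $A_\nu=p(y,\nu)$. Throughout we assume:
\begin{itemize}
\item[(D)] At each boundary point, $A_\nu$ is invertible, $M$ has full row rank equal to the number of negative eigenvalues of $A_\nu$, and $A_\nu$ is positive definite on $\ker M$.
\end{itemize}
The number of rows of $M$ may differ between the components of $\p X$. Positivity of $A^0$ is not needed in the proofs of Sections~\ref{S2} and~\ref{S3}.

\medskip\noindent\emph{Phase space.} Let $\Sigma=\{(y,\xi):y\in\overline X,\ \xi\ne0,\ \det p(y,\xi)=0\}$ and
$$
\Sh=\{(y,\xi,e):\ y\in\overline X,\ e\in\C^n,\ |\xi|=|e|=1,\ p(y,\xi)e=0\}.
$$
We write $Vc=\langle (H_pc)e,e\rangle$, a function on $\Sh$. At a simple characteristic, $V$ is the derivative along the bicharacteristic.

Let $\varrho$ be the distance to $\p X$. Fix smooth vector fields $Y_1,\dots,Y_q$ on $\overline X$ which span $\R^D$ at interior points, span the tangent space of $\p X$ at boundary points, and satisfy $Y_i\varrho=O(\varrho^2)$. Put $Y(y,\xi)=(\xi\cdot Y_i(y))_{i\le q}$. By (D), $Y\ne0$ on $\Sigma$, so
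$$
\pi(y,\xi)=(y,\,Y/|Y|)\in\T^D\times\R^q
$$
is smooth near $\Sigma$. Over $X$ the map $\pi$ forgets only the length of $\xi$. Over $\p X$ it also forgets the normal component.

\medskip\noindent\emph{Weights.} For $y\in\p X$ and $\eta\ne0$ tangent to $\p X$, let $G=-A_\nu^{-1}p(y,\eta)$. A \emph{weight of order $\si$} is a real homogeneous polynomial $w(y,\xi)$ of degree $2\si$ in $\xi$, with smooth coefficients, such that $w>0$ on $\Sigma$ and
\begin{equation}\label{W}
W(y,\eta):=A_\nu\,w(y,\eta+G\nu)\quad\text{is positive definite on }\ker M(y)
\end{equation}
for all such $y,\eta$. Here $G$ is substituted for $\zeta$ in the polynomial $w(y,\eta+\zeta\nu)$. Since $A_\nu G=G^TA_\nu$, the matrix $W$ is symmetric. The function $|Y|^{2\si}$ is always a weight. Other weights serve to take reflection losses into account.

A \emph{sign} is a locally constant function $\iota:\Sigma\to\{\pm1\}$. If $\p X\ne\emptyset$, we admit only $\iota\equiv1$. Given a weight and a sign, the \emph{net damping rate} is
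$$
\kappa=\iota\big(\langle Se,e\rangle-V\log w\big)\quad\text{on }\Sh .
$$

\begin{defn}
A \emph{ray} on $[0,T]$ is a Lipschitz curve $z:[0,T]\to\pi(\Sigma)$ together with a measurable function $k$ such that, for almost all $\theta$,
$$
(\dot z(\theta),k(\theta))\in\operatorname{conv}\big\{(V\pi,\kappa)(y,\xi,e):\ (y,\xi,e)\in\Sh,\ \pi(y,\xi)=z(\theta)\big\}.
$$
The \emph{nonresonance condition} $(N_\si)$ holds if there are a weight of order $\si$, a sign and $T>0$ such that
$$
\int_0^Tk(\theta)\,d\theta>0\quad\text{for every ray on }[0,T].
$$
\end{defn}

Thus a ray may change its mode at crossings and at the boundary. Lemma~\ref{mult} gives an equivalent pointwise inequality, which can be checked without computing rays.

Fix integers $s\ge r>D/2+1$. We work under one of two hypotheses.
\begin{itemize}
\item[(H1)] $(N_\si)$ holds with $\iota\equiv1$ for $\si=r-1,\dots,s$, and the problem $Lv=0$, $Mv=0$ has no nontrivial solution in $H^{r-1}(X)$.
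\item[(H2)] $\p X=\emptyset$, $(N_0)$ and $(N_s)$ hold with the same sign, and neither $Lv=0$ nor $L^*v=0$ has a nontrivial solution in $L^2(X)$.
\end{itemize}
Primes refer to a second problem of the form \eqref{LP}, again with symmetric leading coefficients. Put
\begin{gather*}
\dist(L',L)=\|A'-A\|_{C^1}+\|B'-B\|_{C^0}+\|M'-M\|_{C^0},\\
\B_\si(L')=\|A'\|_{\max\{\si,r-1/8\}}+\|B'\|_\si+\|M'\|_{C^\si}.
\end{gather*}
Let $\D^\si(L')\subset H^\si(X)$ be the completion of $H^{\si+1}(X)$ in the norm $\|v\|_\si+\|L'v\|_\si+|M'v|_\si$.

\begin{thm}\label{lin}
Suppose {\rm(D)}, $A^j\in H^r(X)$ and $B\in H^{r-1}(X)$.

{\rm(i)} Suppose {\rm(H1)} or {\rm(H2)}. For every $R$ there is $\eps>0$ with the following property. If $\dist(L',L)\le\eps$, $\B_{r-1}(L')\le R$, $\si\in\{r-1,\dots,s\}$ and $\B_\si(L')<\infty$, then
\begin{equation}\label{est}
\|v\|_\si\le C\big(\|L'v\|_\si+|M'v|_\si\big)\quad\text{for all }v\in\D^\si(L'),
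\end{equation}
where $C$ depends on $L'$ only through $R$ and a bound for $\B_\si(L')$. If $L'$ has smooth coefficients, then $(L',M')$ maps $\D^\si(L')$ onto $H^\si(X)\times H^\si(\p X)$.

{\rm(ii)} Suppose only that $(N_{r-1})$ and $(N_r)$ hold with $\iota\equiv1$. Then $(L,M)$ is Fredholm of index zero from $\D^{r-1}(L)$ to $H^{r-1}(X)\times H^{r-1}(\p X)$. Moreover, $\D^{r-1}(L)$ contains every $v\in H^{r-1}(X)$ for which $(Lv,Mv)$ lies in the target space.
\end{thm}

\begin{rem}
Several ideas used here have well-known origins. Conditions along rays, and averages of the damping, come from the theory of damped waves \cite{BLR,Leb}. Matrix defect measures at a boundary were developed in \cite{BL}. Wakabayashi \cite{Wak} used generalized bicharacteristics for symmetric systems of variable multiplicity. Escape functions are a standard route to Fredholm estimates, see \cite{FS}. The matrix \eqref{W} is a symmetrizer in the spirit of Kreiss \cite{Kr}.
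\end{rem}

\subsection{Proof of Theorem \ref{lin}}

\begin{lem}\label{mult}
Condition $(N_\si)$ holds with $w$ and $\iota$ if and only if there is a smooth function $\phi$ on $\T^D\times\R^q$ such that
\begin{equation}\label{esc}
V(\phi\circ\pi)<\kappa\quad\text{on }\Sh .
\end{equation}
Conditions {\rm(D)} and $(N_\si)$ persist if $\dist(L',L)$ is small.
\end{lem}

\begin{proof}
If $(N_\si)$ holds, apply Lemma~\ref{app} to the image of $\Sh$ under $(\pi,V\pi,\kappa)$. Conversely, \eqref{esc} gives $\int_0^Tk\ge cT-2\max_{\pi(\Sigma)}|\phi|$ along every ray, for some $c>0$. Finally, (D), \eqref{W} and \eqref{esc} are strict inequalities on compact sets, and these sets depend upper semicontinuously on the coefficients.
\end{proof}

Next we turn $\phi$ into an operator. Near $\p X$ use collar coordinates, with tangential covariable $\eta$ and normal covariable $\zeta$. In a thin collar $A^\varrho:=p(y,d\varrho)$ is invertible, so $\eta\ne0$ on $\Sigma$ there.

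Multiply the normal components of the $Y_i$ by $\chi(\varrho/\de)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. These components are $O(\varrho^2)$, so the change tends to zero in $C^1$ as $\de\to0$. Hence \eqref{esc} holds for the modified map $\pi_\de$ if $\de$ is small. Near $\Sigma$ put $h=\iota\exp(\iota\,\phi\circ\pi_\de)$. Then
\begin{equation}\label{pos}
\big\langle\big(whS-H_p(wh)\big)e,e\big\rangle=w|h|\big(\kappa-V(\phi\circ\pi_\de)\big)>0\quad\text{on }\Sh .
\end{equation}
Near $\p X$ the function $h$ is positive and independent of $\zeta$. Using cutoffs, we write $h=h_1+h_2$ near $\Sigma$. Here $h_1$ is a classical symbol of order zero vanishing near $\p X$, and $h_2(y,\eta)$ is a tangential symbol of order zero, supported in the collar and positive on $\p X$. Let $Q=Q_1+Q_2$ be a corresponding scalar operator. We take the kernel of $Q_1$ compactly supported in $X\times X$, and $Q_2$ acts on the surfaces $\varrho=\text{const}$.

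For $|\al|=\si$, the part of $\p^\al(Lv)$ of top order in $v$ is
$$
L_\al v=P\p^\al v+\sum_{i,j}\al_i(\p_iA^j)\,\p_j\p^{\al-1_i}v+B\p^\al v,
$$
where $1_i$ is the $i$-th unit multi-index. With $Y^I$ denoting a product of $|I|$ of the fields $Y_i$, put
$$
[v]_{\si,L}=\sum_{|\al|=\si}\|L_\al v\|_0+\sum_{|\be|=\si-1}|P\p^\be v|_0+\sum_{|I|=\si}|MY^Iv|_0 .
$$
The point of the next lemma is that its constant depends on no higher norms of the coefficients.

\begin{lem}\label{key}
Suppose $(N_\si)$, with $\si\ge1$ if $\p X\neq\emptyset$. There are $\eps,C>0$ such that
\begin{equation}\label{frozen}
\|v\|_\si\le C\big([v]_{\si,L'}+\|v\|_{\si-1}\big)
\end{equation}
whenever $\dist(L',L)\le\eps$ and $v\in H^{\si+1}(X)$. If $L'$ has smooth coefficients, this extends to $v\in\D^\si(L')$.
\end{lem}

\begin{proof}
The last assertion follows by density. Suppose \eqref{frozen} fails. Then there are $L_k$ with $\dist(L_k,L)\to0$ and smooth $v_k$ such that $U_k^\al=\p^\al v_k$, $|\al|=\si$, satisfy
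\begin{equation}\label{norm}
\sum_\al\big(\|U_k^\al\|_0^2+|U_k^\al|_0^2\big)=1,\qquad [v_k]_{\si,L_k}+\|v_k\|_{\si-1}\to0 .
\end{equation}
Thus $U^\al_k\rightharpoonup0$, and $P_kU_k^\al$ is bounded in $L^2(X)$. The traces of all derivatives of $v_k$ of order less than $\si$ tend to zero in $L^2(\p X)$.

We pass to subsequences freely and use defect measures \cite{Ge,Tar}. For a weakly null sequence in $L^2$, the quadratic forms of zero-order pseudodifferential operators converge to the integrals of their principal symbols against a nonnegative matrix measure. If a first-order operator in divergence form with continuous coefficients sends the sequence to zero in $H^{-1}$, then its principal symbol annihilates this measure.

\emph{Step 1: the interior measure.} Extend $U_k^\al$ by zero to $\T^D$. Each of the distributions
$$
\sum_j\p_j(A_k^jU_k^\al),\qquad \p_iU_k^{\be+1_j}-\p_jU_k^{\be+1_i}\quad(|\be|=\si-1)
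$$
is the sum of a term bounded in $L^2$ and a layer on $\p X$ with density bounded in $L^2(\p X)$. They are therefore precompact in $H^{-1}$, and so they tend to zero there. Hence the density of the defect measure of $(U^\al_k)_\al$ has its range in $\{(\xi^\al e)_\al:e\in\ker p\}$. Diagonalizing this density, we obtain a scalar measure $\mu\ge0$ on $\Sh$ with
\begin{equation}\label{mu}
\big(\Op(c)U_k^\al,U_k^\be\big)\to\int\xi^{\al+\be}\langle ce,e\rangle\,d\mu
\end{equation}
for all matrix symbols $c$ of order zero. By density, continuous matrix factors are allowed.

Formula \eqref{mu} also holds for tangential operators of order zero supported in the collar. Indeed, there we may replace $U_k^\al$ by $\Psi U_k^\al$ up to $o(1)$, where the symbol of $\Psi$ is $1$ near $\Sigma$ and $0$ near $\eta=0$. The product of a tangential operator with $\Psi$ is an ordinary pseudodifferential operator \cite[Theorem 18.1.35]{Ho}. In particular, tangential operators of order $-1$ send $U_k^\al$ to zero in $L^2$.

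\emph{Step 2: the boundary measure.} On $\p X$ write $\p_j=Z_j+\nu_j\p_\nu$ with $Z_j$ tangent to $\p X$. For $|\be|=\si-1$, \eqref{norm} gives
$$
\p_j\p^\be v_k=\Big(Z_j-\nu_jA_\nu^{-1}\sum_lA^lZ_l\Big)\p^\be v_k+o(1)\quad\text{in }L^2(\p X).
$$
Use this $\si$ times to make all derivatives tangential. Reordering the derivatives costs only traces of lower order. We find that $U_k^\al|_{\p X}$ is, up to $o(1)$, the image of $v_k|_{\p X}$ under a differential operator on $\p X$ with continuous coefficients and principal symbol $i^\si(\eta+G\nu)^\al$.

The sequence $v_k|_{\p X}$ is weakly null in $H^\si(\p X)$, and $MY^Iv_k\to0$ in $L^2(\p X)$ for $|I|=\si$. Its $H^\si$ defect measure therefore gives a scalar measure $\mu_\p\ge0$ on $\{(y,\eta,e):|\eta|=|e|=1,\ Me=0\}$. Write $w=\sum w_{\al\be}(y)\xi^{\al+\be}$ with real $w_{\al\be}=w_{\be\al}$ and $|\al|=|\be|=\si$. Since $A_\nu G=G^TA_\nu$,
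\begin{equation}\label{bd}
\Gamma_k:=\sum_{\al,\be}\int_{\p X}w_{\al\be}\langle A_{k,\nu}Q_2U_k^\al,U_k^\be\rangle\ \longrightarrow\ \int h_2\langle We,e\rangle\,d\mu_\p .
\end{equation}

\emph{Step 3: the commutator.} We claim that
\begin{equation}\label{com}
\big([Q,P_k]U_k^\al,w_{\al\be}U_k^\be\big)\to-\int w_{\al\be}\,\xi^{\al+\be}\,Vh\,d\mu .
\end{equation}
We use Calder\'on's estimate \cite{Cal}, \cite[Section 3.6]{Tay}. For a classical operator $Q_0$ of order zero, it says that $[Q_0,a]\p_j$ is bounded on $L^2$ with norm at most $C\|a\|_{C^1}$. So $[Q_1,P_k]$ depends continuously in operator norm on $A_k\in C^1$. For smooth coefficients it is an operator of order zero with symbol $-H_ph_1$. Approximation and \eqref{mu} give the contribution of $Q_1$.

In the collar write $P_k=A_k^\varrho\p_\varrho+P_k^{\tan}$. Then
\begin{align*}
[Q_2,P_k]={}&A_k^\varrho[Q_2,\p_\varrho]+[Q_2,P_k^{\tan}]-[Q_2,A_k^\varrho](A_k^\varrho)^{-1}P_k^{\tan}\\
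&+[Q_2,A_k^\varrho](A_k^\varrho)^{-1}P_k .
\end{align*}
Apply Calder\'on's estimate on the surfaces $\varrho=\text{const}$, after moving $C^1$ factors to the right of the tangential derivatives. It shows that the first line also depends continuously in norm on $A_k\in C^1$. For smooth coefficients the first line is a tangential operator of order zero. Its symbol agrees with $-H_ph_2$ on $\ker p$, because $-(A^\varrho)^{-1}p^{\tan}e=\zeta e$ there.

The second line contributes nothing to the limit. Indeed, $P_kU^\al_k$ is bounded, and $[Q_2,A_k^\varrho]^*$ converges in norm to a norm limit of tangential operators of order $-1$. This proves \eqref{com}.

\emph{Step 4: the energy identity.} Consider
$$
I_k=\sum_{\al,\be}\Big(\big(QP_kU_k^\al,w_{\al\be}U_k^\be\big)+\big(QU_k^\al,w_{\al\be}P_kU_k^\be\big)\Big).
$$
Since $(L_k)_\al v_k\to0$, formula \eqref{mu} gives
$$
I_k\to-\int h\Big\langle\Big(\sum_i\p_{\xi_i}w\,\p_{y_i}p+w(B+B^T)\Big)e,e\Big\rangle d\mu .
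$$
On the other hand, by Green's formula and the symmetry of $A_k^j$,
$$
I_k=\sum_{\al,\be}\big([Q,P_k]U_k^\al,w_{\al\be}U_k^\be\big)-\sum_{\al,\be,j}\big(\p_j(w_{\al\be}A_k^j)\,QU_k^\al,U_k^\be\big)+\Gamma_k .
$$
Compare the two limits, using \eqref{mu}--\eqref{com}. The result is
$$
\int\big\langle\big(whS-H_p(wh)\big)e,e\big\rangle\,d\mu+\int h_2\langle We,e\rangle\,d\mu_\p=0 .
$$
Both integrands are positive, by \eqref{pos} and \eqref{W}. Hence $\mu=0$ and $\mu_\p=0$. Then $U^\al_k\to0$ in $L^2(X)$ and in $L^2(\p X)$, contrary to \eqref{norm}.
\end{proof}

\begin{lem}\label{sob}
Suppose $(N_\si)$ with $\si\ge r-1$, and take $\eps$ from Lemma~\ref{key}. If $\dist(L',L)\le\eps$ and $\B_\si(L')<\infty$, then
\begin{equation}\label{semi}
\|v\|_\si\le C\big(\|L'v\|_\si+|M'v|_\si+\|v\|_0\big)\quad\text{for }v\in\D^\si(L'),
\end{equation}
where $C$ depends on $L'$ only through a bound for $\B_\si(L')$.
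\end{lem}

\begin{proof}
Recall that $H^a\cdot H^b\subset H^c$ if $0\le c\le\min\{a,b\}$ and $a+b-c>D/2$. Note also that $r\ge D/2+3/2$. Let $v\in H^{\si+1}$, and write $\p^j$ for any derivative of order $j$.

For $|\al|=\si$, the difference $\p^\al(L'v)-L'_\al v$ consists of terms $\p^jA'\,\p^{\si+1-j}v$ with $2\le j\le\si$ and $\p^jB'\,\p^{\si-j}v$ with $1\le j\le\si$. Their $L^2$-norms are at most $C\|v\|_{\si-1/8}$.

For $|\be|=\si-1$, the difference $\p^\be(L'v)-P'\p^\be v$ consists of terms $\p^jA'\,\p^{\si-j}v$ with $1\le j<\si$ and $\p^jB'\,\p^{\si-1-j}v$ with $0\le j<\si$. Their $H^{3/4}$-norms, and hence the $L^2$-norms of their traces, are at most $C\|v\|_{\si-1/8}$.

Finally, $|M'Y^Iv|_0\le C(|M'v|_\si+\|v\|_{\si-1/8})$. Insert these bounds into \eqref{frozen} and interpolate.
\end{proof}

Suppose now that $\p X=\emptyset$. Then the choice of the weight is immaterial, since the logarithm of the quotient of two weights can be absorbed into $\phi$. Taking $w=|\xi|^{2\si}$, we write \eqref{esc} as
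\begin{equation}\label{closed}
V\phi_\si<\iota\langle S_\si e,e\rangle\ \text{ on }\Sh,\qquad S_\si:=S-2\si H_p\log|\xi| ,
\end{equation}
with a symbol $\phi_\si$ of degree zero. This inequality is affine in $(\si,\phi_\si)$. Under (H2) it therefore holds for all real $\si\in[0,s]$, for $L$ and for all nearby $L'$. In particular, (H2) implies $(N_\si)$ for $\si=0,\dots,s$.

\begin{lem}\label{tor}
Suppose {\rm(H2)}, where $s\ge1$ may be any integer. There are $\eps,C>0$ such that every $L'$ with smooth coefficients and $\dist(L',L)\le\eps$ is bijective from $\D^\si(L')$ to $H^\si(X)$ for $0\le\si\le s$, and satisfies $\|v\|_0\le C\|L'v\|_0$.
\end{lem}

\begin{proof}
The operator $-L^*$ has the same leading part as $L$, with $-S$ in place of $S$. So it satisfies $(N_0)$ with the sign $-\iota$. Lemma~\ref{key} gives $\|v\|_0\le C(\|L'v\|_0+\|v\|_{-1})$, and the same for $L'^*$. For small $\eps$ the last term can be dropped. Otherwise a weak limit would be a nontrivial $L^2$-solution of $Lv=0$ or of $L^*v=0$. By Friedrichs' mollifier lemma, $\D^\si(L')=\{v\in H^\si:L'v\in H^\si\}$, and likewise for $L'^*$. Hence $L'$ is bijective for $\si=0$.

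Let $J=(1-\Delta)^{1/2}$ and $L'_{(\si)}=J^\si L'J^{-\si}$. The difference $L'_{(\si)}-L'$ has order zero and symbol $-\si H_{p'}\log|\xi|$, and it is norm continuous in $\si$. Take $h=\iota\exp(\iota\phi_\si)$ near the characteristic set, with $\Op(h)$ self-adjoint. Then
$$
2\operatorname{Re}\big(L'_{(\si)}v,\Op(h)v\big)+\gamma\|L'_{(\si)}v\|_{-1}^2
$$
is the quadratic form of a zero-order operator with symbol $hS'_\si-H_{p'}h+\gamma p'^2/|\xi|^2$. By \eqref{closed}, this symbol is positive definite for large $\gamma$. G\r{a}rding's inequality shows that $L'_{(\si)}:\D^0(L')\to L^2$ has closed range and finite-dimensional kernel. Its index is thus independent of $\si\in[0,s]$, and so it equals zero. Its kernel is trivial because $H^\si\subset L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
(i) In view of Lemma~\ref{sob}, it suffices to prove \eqref{est} for $\si=r-1$. If this fails for all $\eps$, there are $L_k\to L$ with $\B_{r-1}(L_k)\le R$, and $v_k$ with $\|v_k\|_{r-1}=1$ whose data tend to zero. By \eqref{semi}, a weak limit of the $v_k$ is nonzero. It lies in $H^{r-1}$ and solves the homogeneous problem, which is excluded.

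Under (H2), surjectivity is contained in Lemma~\ref{tor}. Under (H1) we use the classical theory of symmetric positive systems \cite{Fr,Ra}, whose proofs apply equally on a torus. It says that, for smooth coefficients satisfying (D), any integer $k\ge1$ and all large $\gamma$, the problem $(L'+\gamma)v=f$, $M'v=0$ has a solution $v\in H^k$ for each $f\in H^k$. Smooth boundary data can be lifted. So for large $\gamma$ the operator $(L'+\gamma,M')$ on $\D^\si(L')$ has dense range. It is also injective, by the identity
\begin{equation}\label{green}
2\operatorname{Re}(L'v,v)=(S'v,v)+\int_{\p X}\langle A'_\nu v,v\rangle,\qquad v\in H^1(X).
\end{equation}
Adding $\gamma\ge0$ increases $\kappa$ by $2\gamma$, so $(N_\si)$ holds for all $\gamma\ge0$. By Lemma~\ref{sob}, the operators $(L'+\gamma,M')$, $\gamma\ge0$, form a continuous family of semi-Fredholm operators on $\D^\si(L')$. Their common index is therefore zero. For $\gamma=0$ the operator is injective by \eqref{est}, and hence surjective.

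(ii) As above, $(L+\gamma,M)$, $\gamma\ge0$, is a continuous semi-Fredholm family on $\D^{r-1}(L)$. Fix $\gamma$ so large that $(L+\gamma,M)$ is injective on $H^1$. Then (H1) holds for $L+\gamma$ with $s=r$.

Choose smooth $A_k\to A$ in $H^r$ and $B_l\to B$ in $H^{r-1}$, and fix smooth data $(f,g)$. For large fixed $l$, part (i) shows that the solutions for the coefficients $(A_k,B_l+\gamma,M)$ are bounded in $H^r$. A weak limit $v_l\in H^r$ solves the problem with the coefficients $(A,B_l+\gamma,M)$. By \eqref{est}, the $v_l$ are bounded in $H^{r-1}$. Hence $(L+\gamma)v_l=f+(B-B_l)v_l\to f$ in $H^{r-1}$.

Thus $(L+\gamma,M)$ has dense range and is bijective, so the index is zero. The last assertion follows from this surjectivity and from injectivity on $H^1$.
\end{proof}

\section{Time-periodic solutions to quasilinear systems}\label{S3}

\subsection{Setting and main result}

We write \eqref{1.1}--\eqref{1.3} as
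\begin{equation}\label{NP}
F(\la,u,u)=0\ \text{ in }X,\qquad M(\la)u=g(\la)\ \text{ on }\p X,
\end{equation}
where
$$
F(\la,u,v)=P(\la,u)v+b(y,\la,u),\qquad P(\la,u)=\sum_ja^j(y,\la,u)\p_j .
$$
Let $B[\la,u,v]$ be the matrix $\p_uF(\la,u,v)$. If $u_0\in H^r(X)$ is a solution for $\la=0$, its \emph{linearization} is \eqref{LP} with $P=P(0,u_0)$, $B=B[0,u_0,u_0]$ and $M=M(0)$.

\begin{thm}\label{main}
Let $s\ge r>D/2+1$ be integers, and let $u_0\in H^r(X)$ solve \eqref{NP} for $\la=0$. Suppose that its linearization satisfies {\rm(D)} and one of {\rm(H1)}, {\rm(H2)}. Then there are a ball $\Lambda\subset\R^\ell$ centered at $0$ and a bounded map $\hat u:\Lambda\to H^s(X)$ with the following properties.

{\rm(i)} Each $\hat u(\la)$ solves \eqref{NP}, and $\hat u(0)=u_0$. In particular, $u_0\in H^s(X)$.

{\rm(ii)} For every $R$ there is $\de>0$ such that every solution of \eqref{NP} with $\|u\|_r\le R$ and $|\la|+\|u-u_0\|_0\le\de$ equals $\hat u(\la)$.

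{\rm(iii)} $\hat u\in C^{k,1}\big(\Lambda;H^{s-k-1}(X)\big)$ for $k=0,\dots,s-r$.
\end{thm}

For semilinear systems with time-independent leading coefficients we obtain infinite smoothness, as in \cite{KR}.

\begin{cor}\label{smooth}
Let $X=\T\times\Omega$, let the $a^j$ be independent of $t$ and $u$, and let $\tau\ne0$ on $\Sigma$. If the assumptions of Theorem~\ref{main} hold with {\rm(H1)} and $s=r$, then $\hat u\in C^\infty(\Lambda\times\overline X)$ for a small ball $\Lambda$.
\end{cor}

The next result removes the assumption of nondegeneracy. It applies in particular to autonomous problems, where the unknown frequency is a parameter multiplying $a^0$.

\begin{cor}\label{LS}
Let $r,s,u_0$ be as in Theorem~\ref{main}. Suppose only {\rm(D)} and $(N_\si)$ with $\iota\equiv1$ for $\si=r-1,\dots,s$. Then the kernel of the linearization in $H^{r-1}$ has finite dimension $m$. There are smooth functions $\varphi_1,\dots,\varphi_m$ and a map $\hat u(\la,z)$, defined near $0\in\R^\ell\times\R^m$ and with the regularity stated in Theorem~\ref{main}, such that the following holds. The solutions of \eqref{NP} near $(0,u_0)$, in the sense of Theorem~\ref{main}{\rm(ii)}, are exactly the functions $\hat u(\la,z)$ with
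$$
z_i=\big(\hat u(\la,z)-u_0,\varphi_i\big),\qquad i=1,\dots,m .
$$
\end{cor}

\begin{rem}
We compare Theorem~\ref{main} with earlier work. For $d=1$, small bounded or periodic solutions of quasilinear problems are constructed in \cite{KRT,KT,Qu}. The regularity of given periodic solutions is studied in \cite{KR26}. There, as here, each further derivative requires a further nonresonance condition.

In several dimensions, the closest results known to us are those of Moser \cite{Mo} and Tso \cite{Tso} on nonlinear symmetric positive systems, see also Kato \cite{Ka}. They assume pointwise positivity. On a torus, Moser's hypothesis is that $S_0$ and $S_s$ from \eqref{closed} are positive definite for all $(y,\xi)$. We need positivity only on $\ker p$, and only on average along rays.

Periodic solutions in several dimensions have also been obtained for nonlinear telegraph equations with small data \cite{St}, for symmetric systems in a slab which all characteristics cross in one direction \cite{OS}, and for weakly damped equations \cite{LR}. Multidimensional boundary stabilization of equilibria by Lyapunov functions is treated in \cite{HT,Ya}.
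\end{rem}

\subsection{Proof of Theorem \ref{main}}

As usual for quasilinear hyperbolic problems, we combine bounds in a high norm with closeness in a low norm. Let $\eps\in(0,1]$. Choose a smooth $u_*$ with $\|u_*-u_0\|_r\le\eps$, and put $B_*=B[0,u_*,u_*]$. Then $\|B_*-B\|_{r-1}\le C\eps$. Constants $C$ are independent of $\eps$ and $u_*$, while constants $C_*$ may depend on them.

Let $|\la|\le\eps$, and let $u$ be smooth with $\|u-u_0\|_{r-1/8}\le\eps$. Consider the linear problem
\begin{equation}\label{it}
L'v:=P(\la,u)v+B_*v=B_*u-b(y,\la,u),\qquad M(\la)v=g(\la).
\end{equation}
Since $H^{r-1/8}\subset C^1$, we have $\dist(L',L)\le C\eps$. Also $\B_{r-1}(L')\le C$. For small $\eps$, Theorem~\ref{lin} gives a unique solution $v=\Phi_\la(u)\in\D^s(L')$. It also gives
\begin{equation}\label{crude}
\|u\|_r\le R\ \Longrightarrow\ \|v\|_r\le C_*(R).
\end{equation}

\begin{lem}\label{tame}
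If $\eps$ is small enough, then
\begin{equation}\label{low}
\|v-u_0\|_{r-1}\le\tfrac12\|u-u_0\|_{r-1}+C|\la| .
\end{equation}
If in addition $\|v-u_0\|_{r-1/8}\le\eps$, then
\begin{equation}\label{high}
\|v\|_\si\le\tfrac12\|u\|_\si+C_*\qquad\text{for }\si=r,\dots,s .
\end{equation}
\end{lem}

\begin{proof}
With $\bar B=\int_0^1B[\la,u_0+\theta(u-u_0),u_0]\,d\theta$ we have
$$
L'(v-u_0)=(B_*-\bar B)(u-u_0)-F(\la,u_0,u_0),\qquad M(\la)(v-u_0)=g(\la)-M(\la)u_0 .
$$
Here $\|B_*-\bar B\|_{r-1}\le C\eps$. The terms not containing $u-u_0$ are $O(|\la|)$ in the $H^{r-1}$-norms. Since $H^{r-1}$ is an algebra, \eqref{est} gives \eqref{low}.

To prove \eqref{high}, put $z=(u,v)$ and $z_*=(u_*,u_*)$, so that $\|z-z_*\|_{C^1}\le C\eps$. We use the Gagliardo--Nirenberg--Moser inequality
\begin{equation}\label{GN}
\Big\|\prod_{i=1}^l\p^{\al_i}z\Big\|_0\le C\|z\|_{C^1}^{l-1}\|z\|_{k+1}\qquad\text{if }|\al_i|\ge1,\ \ \sum_i(|\al_i|-1)\le k .
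\end{equation}
Apply $\p^\al$, $|\al|=\si$, to \eqref{it}, and collect the derivatives of $u$ of order $\si$. This gives
$$
L'_\al v=\big(B_*-B[\la,u,v]\big)\p^\al u+\mathcal R_\al .
$$
The $L^2$-norm of the first term is at most $C\eps\|u\|_\si$. The remainder is a sum of monomials $c(y,\la,z)\prod_{i\le l}\p^{\al_i}z$ with $1\le|\al_i|\le\si-1$ and $\sum|\al_i|\le\si+1$.

By \eqref{GN}, each monomial is bounded by $C_*(1+\|z\|_{\si-1})$, unless $l=2$ and $|\al_1|+|\al_2|=\si+1$. In this case the coefficient $c$ is a constant multiple of a derivative $\p_ua^j$, so it is bounded independently of $u_*$. Write $z=z_*+(z-z_*)$ and apply \eqref{GN} to $z-z_*$. This bounds the monomial by $C\eps\|z\|_\si+C_*(1+\|z\|_{\si-1})$.

Next let $|\be|=\si-1$. By \eqref{it}, $E:=P(\la,u)\p^\be v$ is a sum of such monomials with $|\al_i|\le\si-1$ and $\sum|\al_i|\le\si$. So \eqref{GN} gives $\|E\|_0\le C_*(1+\|z\|_{\si-1})$ and $\|E\|_1\le C_*(1+\|z\|_\si)$. Hence
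$$
|E|_0\le C\|E\|_0^{1/2}\|E\|_1^{1/2}\le\eps\|z\|_\si+C_*(1+\|z\|_{\si-1}).
$$
The same bound holds for $|M(\la)Y^Iv|_0$, which is at most $C(1+|v|_{\si-1})$.

Now use \eqref{frozen}, whose constant is independent of $u$ and $u_*$, and absorb $\|z\|_{\si-1}$ by interpolation. We obtain $\|v\|_\si\le C\eps(\|u\|_\si+\|v\|_\si)+C_*$. For small $\eps$ this gives \eqref{high}.
\end{proof}

\emph{Existence.} Fix $\eps$ and $u_*$. With $C_*$ from \eqref{high}, put $R=\max\{2C_*,\|u_0\|_r+1\}$. By interpolation, choose $\de\in(0,1)$ so small that
$$
\|z-u_0\|_{r-1}\le\de,\quad\|z\|_r\le\max\{R,C_*(R)\}\quad\Longrightarrow\quad\|z-u_0\|_{r-1/8}\le\eps .
$$
Choose a smooth $u_\sharp$ with $\|u_\sharp-u_0\|_r<\de$, and put $R_s=\max\{2C_*,\|u_\sharp\|_s+1\}$. The set
$$
\K=\{u\in H^s(X):\ \|u-u_0\|_{r-1}\le\de,\ \|u\|_r\le R,\ \|u\|_s\le R_s\}
$$
is convex, and compact in $H^{r-1}$. It has $u_\sharp$ as an interior point in $H^s$, so its smooth elements are dense in it.

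Let $|\la|\le\eps$ and $C|\la|\le\de/2$, and let $u\in\K$ be smooth. By \eqref{low}, $\|v-u_0\|_{r-1}\le\de$. Then \eqref{crude} and the choice of $\de$ show that \eqref{high} applies. Hence $\Phi_\la(u)\in\K$.

Take the closure of the graph of $\Phi_\la$ in $\K\times\K$, in the $H^{r-1}$ topology. It consists of pairs satisfying \eqref{it} and \eqref{low}. By \eqref{est} with $\si=r-1$, the function $u$ determines $v$ in such a pair. So $\Phi_\la$ extends to a continuous map $\K\to\K$. Schauder's theorem provides a fixed point $\hat u(\la)$, which solves \eqref{NP}. By \eqref{low}, $\|\hat u(\la)-u_0\|_{r-1}\le2C|\la|$. This proves (i).

\medskip
\emph{Uniqueness.} Let $u$ and $u'$ be solutions for $\la$ and $\la'$. Their difference satisfies
\begin{equation}\label{diff}
\begin{aligned}
\big(P(\la,u)+\bar B\big)(u-u')&=-F(\la,u',u'),\qquad \bar B=\int_0^1B[\la,u'+\theta(u-u'),u']\,d\theta,\\
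M(\la)(u-u')&=g(\la)-M(\la)u' .
\end{aligned}
\end{equation}
Suppose that $\la$ is small, and that $u,u'$ are bounded in $H^r$ and close enough to $u_0$ in $L^2$. Then they are close to $u_0$ in $C^1$, and Theorem~\ref{lin}(i) applies to \eqref{diff}. For $\la'=\la$ the right-hand sides vanish, so $u=u'$. Taking $u'=\hat u(\la)$ proves (ii).

\medskip
\emph{Dependence on $\la$.} Shrink $\Lambda$ so that Theorem~\ref{lin}(i) applies to \eqref{diff} for all pairs of points of the branch. For $u=\hat u(\la)$ and $u'=\hat u(\la')$, the quantity $\B_{s-1}$ is bounded. The right-hand sides are $O(|\la-\la'|)$ in the $H^{s-1}$-norms. So \eqref{est} gives (iii) for $k=0$.

Let $1\le k\le s-r$, and assume (iii) for all smaller orders. Then $\p_\la^{k-1}\hat u$ is Lipschitz with values in the Hilbert space $H^{s-k}$. Hence each derivative $v(\la)=\p_\la^k\hat u(\la)$ exists almost everywhere and is bounded in $H^{s-k}$. Differentiating \eqref{NP} in the algebra $H^{s-k-1}$ gives
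$$
L(\la)v(\la)=f_k(\la),\qquad M(\la)v(\la)=g_k(\la),
$$
where $L(\la)$ is the linearization at $\hat u(\la)$.

The function $f_k$ is a polynomial in $\p_\la^j\hat u$ and $\p_y\p_\la^j\hat u$, $j<k$, with coefficients smooth in $(y,\la,\hat u)$. The function $g_k$ is affine in the traces of $\p_\la^j\hat u$, $j<k$. So both are Lipschitz in $\la$ in the $H^{s-k-1}$-norms. In the same norms, $(L(\la)-L(\la'))v(\la')$ and $(M(\la)-M(\la'))v(\la')$ are $O(|\la-\la'|)$. Now \eqref{est} with $\si=s-k-1$ yields
$$
\|v(\la)-v(\la')\|_{s-k-1}\le C|\la-\la'|
$$
on a set of full measure. This proves (iii). \qed

\begin{proof}[Proof of Corollary \ref{smooth}]
We have $H_p\tau=0$, and $|\tau|\ge c|\xi|$ on $\Sigma$. If $w$ is a weight satisfying \eqref{esc}, then for small $\de>0$ so is $w(\tau^2+\de|Y|^2)$. Thus $(N_r)$ implies $(N_\si)$ for all $\si\ge r$. Theorem~\ref{main} with $s=r+1$ gives a branch bounded in $H^{r+1}$.

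For small $\la$, the linearization at $\hat u(\la)$ satisfies $(N_r)$ by Lemma~\ref{mult}, and hence all higher conditions. It is injective on $H^r$ by \eqref{est}. So Theorem~\ref{main} applies at each such point, with $r+1$ in place of $r$ and with any $s$. By uniqueness, the resulting local branches coincide with $\hat u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LS}]
By Theorem~\ref{lin}(ii), the kernel and the cokernel have the same finite dimension $m$. Choose smooth $\varphi_i$ such that $v\mapsto((v,\varphi_i))_{i\le m}$ is injective on the kernel. Choose smooth $\psi_i$ such that the pairs $(\psi_i,0)$ span a complement of the range. This is possible because smooth boundary data can be lifted. With $Kv=\sum_i(v,\varphi_i)\psi_i$, the operator $(L+K,M)$ is injective on $H^{r-1}$.

We have $\|Kv\|_\si\le C\|v\|_0$ for every $\si$. So adding $K$ affects neither \eqref{semi} nor the index, and Theorem~\ref{lin}(i) holds for $L'+K$. The proof of Theorem~\ref{main} therefore applies, with $Kv$ added on the left of \eqref{it}, to the problem
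$$
F(\la,u,u)+K(u-u_0)-\sum_iz_i\psi_i=0,\qquad M(\la)u=g(\la),
$$
with parameters $(\la,z)$. Its solution $\hat u(\la,z)$ solves \eqref{NP} exactly when the added terms cancel. Conversely, a solution $u$ of \eqref{NP} solves this problem with $z_i=(u-u_0,\varphi_i)$.
\end{proof}

\subsection{Examples}

\emph{(a) Dissipation at the boundary only.} Let $\Omega\subset\R^d$ be any smooth bounded domain. Suppose the linearization satisfies (D) and has constant coefficients $A^j,B$, as at a constant equilibrium of a homogeneous system. Assume that $A^0>0$, that $B+B^T\ge0$, and that there are no zero speeds, that is, $\tau\ne0$ on $\Sigma$. Then (H1) holds for every $s$. To see this, let $\si\ge1$ and
$$
w=\tau^{2\si}+\de\,\tau^{2\si-1}\,x\cdot\xi'+\de^{3/2}|Y|^{2\si}.
$$
For $|\eta|=1$, the middle term contributes $O(\de|\tau|^{2\si-1})$ to $W$. This is $o(\tau^{2\si}+\de^{3/2})$ as $\de\to0$, uniformly in $\tau$. So $w$ is a weight for small $\de$. On $\Sh$ the relation $pe=0$ gives
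$$
-Vw=\de\,\tau^{2\si}\langle A^0e,e\rangle+O(\de^{3/2}),
$$
and hence $\kappa>0$.

If $Lv=0$ and $Mv=0$, then \eqref{green} gives $v=0$ on $\p X$. Each Fourier coefficient of $v$ in $t$, extended by zero, is then a compactly supported solution of an elliptic system with constant coefficients. So it vanishes. Consequently, small periodic forcing of such a quasilinear system, with any period, produces a locally unique periodic response. No interior damping is needed.

\medskip\noindent
\emph{(b) Large homogeneous oscillations.} Let $\Omega=\T^d$ and $A^0>0$. Suppose the coefficients of the linearization depend on $t$ only, as for a solution $u_0(t)$ of a spatially homogeneous system. Assume that on $\Sh$
$$
\langle Se,e\rangle\ge k_0(t,\xi'/|\xi'|)\,\langle A^0e,e\rangle,\qquad\text{where}\quad\int_0^{2\pi}k_0(t,\omega)\,dt>0\ \text{ for all }|\omega|=1,
$$
with $k_0$ continuous. Take $w=|\xi'|^{2\si}$. Along every ray, $\xi'/|\xi'|$ is constant, $\dot t\ge c>0$, and $k\ge k_0\dot t$. So $(N_\si)$ holds for all $\si$. The amplitude and the multiplicities are arbitrary, and the damping may be negative during part of the period.

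\medskip\noindent
\emph{(c) One space dimension.} Consider the system $\p_tu_j+a_j(x,\la)\p_xu_j+b_j=0$ of \cite[Theorem 3.1]{KR}. The components with $j\le m$ are given by reflection at $x=0$, and the others at $x=1$. Let $\be_j=\p_{u_j}b_j/a_j$ along $u_0$. Multiply the $j$-th equation by $\omega_j(x)/a_j$ for $j\le m$ and by $-\omega_j(x)/a_j$ for $j>m$, where $\omega_j>0$ is smooth and
$$
(\log\omega_j)'<2\min_t\be_j\quad(j\le m),\qquad(\log\omega_j)'>2\max_t\be_j\quad(j>m).
$$
The weight $\tau^{2\si}$ then gives $\kappa>0$ for every $\si$. Condition (D) says that the two reflection matrices are strict contractions in the Euclidean norms weighted by the $\omega_j$. The nonresonance condition (3.4) of \cite{KR} implies that the nonnegative matrix majorizing one round trip has spectral radius less than one. By the Perron--Frobenius theorem, the $\omega_j$ can then be chosen so that (D) holds. So that condition implies ours at all orders.

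\section{Necessity of the nonresonance condition}\label{S4}

\subsection{Setting and main result}

The abstract implicit function theorem of \cite{KR} assumes that the linearizations are invertible uniformly in the parameter. For strictly hyperbolic systems on a torus we determine exactly when this holds for all small perturbations of the coefficients.

\begin{thm}\label{nec}
Let $X=\T\times\T^d$ and let $s\ge1$ be an integer. Let $L$ have smooth coefficients, with $A^0>0$ and $\dim\ker p=1$ on $\Sigma$. Then the following are equivalent.

{\rm(a)} Hypothesis {\rm(H2)} holds.

{\rm(b)} There are $C>0$ and a $C^\infty$-neighborhood of $L$ among the operators \eqref{LP} such that, for each $L'$ in it and each $f\in L^2(X)$, the equation $L'v=f$ has exactly one solution $v\in L^2(X)$, and
$$
\|v\|_0\le C\|f\|_0,\qquad \|v\|_s\le C\|f\|_s\ \text{ if }f\in H^s(X).
$$
\end{thm}

The proof uses Gaussian beams \cite{Ral}. Its last step is a scalar version of the characterization of hyperbolicity by the absence of bounded orbits, as in \cite{Ma}.

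\subsection{Proof of Theorem \ref{nec}}

That (a) implies (b) follows from Lemma~\ref{tor} and from \eqref{frozen} with $\si=s$.

Assume (b). Then $L$ and $L^*$ are injective on $L^2$. By interpolation, $L'^{-1}$ is uniformly bounded on $H^\si$ for all real $\si\in[0,s]$. In the notation of Lemma~\ref{tor} this gives, for smooth $v$,
\begin{equation}\label{two}
\|v\|_0\le C\|L'_{(\si)}v\|_0,\qquad \|v\|_0\le C\|L'^*_{(\si)}v\|_0 .
\end{equation}
The set $\Sigma$ consists of smooth sheets $\tau=\tau_j(t,x,\xi')$, and the rays are the usual bicharacteristics. Since $dt/d\theta=\langle A^0e,e\rangle>0$, we may parametrize a bicharacteristic by $t\in\R$, as $(x(t),\xi(t))$. Put
$$
k_\si=\frac{\langle S_\si e,e\rangle}{\langle A^0e,e\rangle},\qquad E(t)=\exp\Big(-\int_{t_0}^tk_\si\,dt'\Big).
$$

\begin{lem}\label{hardy}
There is $C$ such that, for every bicharacteristic, every $\si\in[0,s]$ and every real $\chi\in C_c^\infty(\R)$,
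$$
\int\chi^2E^{\pm1}\,dt\le C\int\dot\chi^2E^{\pm1}\,dt .
$$
\end{lem}

\begin{proof}
Suppose first that the bicharacteristic is not periodic. This means that $(x,\xi)(t+2\pi l)\ne(x,\xi)(t)$ for all $t$ and all integers $l\ne0$. Let $c(t)$ be the value on it of the symbol $-\si H_p\log|\xi|$ of $L_{(\si)}-L$, and put $\tilde L=L+c(t)$ on $\R\times\T^d$.

On a compact interval containing the support of $\chi$ we build a beam
$$
z_N=N^{d/4}e^{iN\psi}(a_0+N^{-1}a_1),\qquad \psi=\xi'(t)\cdot\tilde x+\tfrac12\Theta(t)\tilde x\cdot\tilde x,\qquad\tilde x=x-x(t),
$$
cut off near $\tilde x=0$. The matrix $\Theta$ solves the usual Riccati equation with $\operatorname{Im}\Theta>0$, so that $\p_t\psi=\tau_j(t,x,\p_x\psi)+O(|\tilde x|^3)$. Here $\tau_j$ and the eigenvector $e$ are extended holomorphically in $\xi'$.

Put $a_0=\al(t)\,e(t,x,\p_x\psi)$. The scalar $\al\ne0$ solves the linear differential equation which makes $\tilde La_0$ orthogonal to $e$ on the curve. Then choose $a_1(t)$ with $ip\,a_1=-\tilde La_0$ on the curve. This gives $\|\tilde Lz_N\|_{L^2}=O(N^{-1/2})$. By the energy identity, and after normalization,
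$$
\int_{\T^d}\langle A^0z_N,z_N\rangle\,dx\to E(t).
$$

Let $v_N=\sum_{l\in\Z}(\chi z_N)(t+2\pi l,x)$. An operator of order zero acts on the beam as multiplication by its symbol on the curve, up to $o(1)$ in $L^2$. Therefore
$$
L_{(\si)}v_N=\sum_l(\dot\chi A^0z_N)(t+2\pi l,x)+o(1).
$$
For each $t$, different summands concentrate at different points $(x,\xi')$ of phase space. So they are asymptotically orthogonal. The first estimate in \eqref{two} now gives the claim for $E$. The operator $-L_{(\si)}^*$ has the same leading part, with $-S_\si$ in place of $S_\si$. So the second estimate gives the claim for $E^{-1}$.

Now let the bicharacteristic be periodic. There are finitely many curves $x_l(t)=x(t+2\pi l)$. Near a time at which the number of distinct points $x_l(t)$ is maximal, any two of these curves coincide or are disjoint. Take a smooth $2\pi$-periodic function $\vartheta\ge0$, $\vartheta\not\equiv0$, supported near that time. There is a smooth vector field $Z(t,x)$ on $X$ which equals $\vartheta(t)(x-x_l(t))$ near each curve. Put
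$$
L'=L+\de A^0\,Z\cdot\p_x .
$$
The sheets of $L'$ are $\tau=\tau_j-\de Z\cdot\xi'$. By homogeneity, $L'$ has the bicharacteristic
$$
\Big(x(t),\ \exp\Big(-\de\int_0^t\vartheta\Big)\,\xi(t)\Big),
$$
which is not periodic for $\de>0$. For small $\de$ the first case applies to it, with a uniform constant. Letting $\de\to0$ proves the claim.
\end{proof}

Let $I(l)=\int_{t_0-l}^{t_0+l}E\,dt$. Apply Lemma~\ref{hardy} with $\chi=1$ on $[t_0-l,t_0+l]$ and $\chi$ supported in $[t_0-l-1,t_0+l+1]$. Since $k_\si$ is bounded,
$$
I(l)\le C\big(I(l+1)-I(l)\big)\le C'\big(E(t_0+l)+E(t_0-l)\big).
$$
By the first inequality, $I(l)$ grows exponentially. By the second, $\max_\pm E(t_0\pm l)\to\infty$. This is uniform in the bicharacteristic, in $t_0$ and in $\si$, and the same argument applies to $E^{-1}$.

So there is a fixed $T$ such that one of the two numbers $E(t_0\pm T)$ is larger than $1$ and the other is smaller than $1$. In particular,
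$$
\int_{t_0}^{t_0+T}k_\si\,dt\ne0\qquad\text{for all initial points in }\Sigma\text{ and all }\si\in[0,s].
$$
This integral is continuous in the initial point and in $\si$. Its sign $\iota$ is therefore locally constant on $\Sigma$ and independent of $\si$. By compactness, its modulus is bounded below. For $w=|\xi|^{2\si}$ we have $\kappa\,d\theta=\iota k_\si\,dt$. Hence $(N_0)$ and $(N_s)$ hold with the sign $\iota$. \qed

\appendix
\section{Appendix}

The following lemma is a converse Lyapunov theorem for differential inclusions. Smoothing a value function in this way is a known technique, see \cite{CLS}.

\begin{lem}\label{app}
Let $\mathcal Z=\T^D\times\R^q$, and let $\mathcal G\subset\mathcal Z\times\R^{D+q}\times\R$ be compact. Put
$$
\mathcal F(z)=\operatorname{conv}\{(v,k):(z,v,k)\in\mathcal G\}.
$$
Suppose that $\int_0^Tk\,d\theta>0$ for every Lipschitz curve $z$ and measurable $k$ on $[0,T]$ with $(\dot z,k)\in\mathcal F(z)$ almost everywhere. Then there is $\phi\in C^\infty(\mathcal Z)$ with $v\cdot\nabla\phi(z)<k$ for all $(z,v,k)\in\mathcal G$.
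\end{lem}

\begin{proof}
A \emph{$\de$-path} is a finite concatenation of straight segments of the following kind. For each segment there is $(z',v,k)\in\mathcal G$ such that the segment lies in the open $\de$-ball around $z'$, has velocity $v$, and carries the constant value $k$.

There are $\de,c>0$ such that $\int_0^Tk\ge cT$ for every $\de$-path of duration $T$. Otherwise, take a sequence of counterexamples with $\de,c\to0$. A subsequence of the curves $(z,\int_0^\theta k)$ converges uniformly. The map $\mathcal F$ is upper semicontinuous with compact convex values. So the limit solves the inclusion, by the convergence theorem \cite[Theorem 1.4.1]{AC}. It has $\int_0^Tk\le0$, a contradiction.

Let $\psi(z)$ be the supremum of $\int(c-k)\,d\theta$ over all $\de$-paths starting at $z$, including the path of duration zero. Cutting paths into pieces of duration $T$ shows that $0\le\psi\le T(c+\max_{\mathcal G}|k|)$. Small translates of a $\de$-path are $\de$-paths, so $\psi$ is lower semicontinuous.

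Let $(z_0,v,k)\in\mathcal G$ and $|z-z_0|\le\de/2$. For all sufficiently small $\theta>0$, uniformly in $z$, concatenation gives
$$
\psi(z)\ge\theta(c-k)+\psi(z+\theta v).
$$
Let $\phi$ be the convolution of $\psi$ with a nonnegative mollifier supported in the ball of radius $\de/2$. Then $\phi(z_0)\ge\theta(c-k)+\phi(z_0+\theta v)$. Letting $\theta\to0$, we obtain $v\cdot\nabla\phi(z_0)\le k-c$.
\end{proof}

\end{document}
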